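\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\fie}{\varphi}

\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}
\numberwithin{equation}{section}

\title[The canonical map of surfaces with $p_g=2q-3$]
{A short proof of the birationality of the canonical map of surfaces with $p_g=2q-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Mendes Lopes, Pardini and Pirola proved that a minimal complex surface with $q\ge 6$, $p_g=2q-3$ and no irrational pencil of genus $\ge 2$ has birational canonical map. We give a short proof of this theorem, valid for every $q\ge 5$.

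The holomorphic $1$-forms define a rank $2$ bundle $E$ on the canonical image. We show that $(q-1)c_1(E)^2=(4q-10)c_2(E)$ and $c_2(E)\ge q-2$. These two facts replace both the study of ruled surfaces of small degree and the separate treatment of $q=6$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

One of the oldest results on irregular surfaces is the inequality of Castelnuovo and de Franchis: a surface with no fibration onto a curve of genus $\ge 2$ satisfies $p_g\ge 2q-3$. Equality is attained for $q=3$ by the symmetric square of a curve of genus $3$, and for $q=4$ by the surfaces of Schoen (\cite{schoen}). Mendes Lopes and Pardini (\cite{mr}) began the study of the equality case for $q\ge 5$. Together with Pirola, they excluded $q=5$ in \cite{q5}, and they proved in \cite[Theorem 6.1]{q6} that {\em for $q\ge 6$ the canonical map of such a surface is birational}. Recently Du and Ling (\cite{duling}) have shown that the case $q\ge 6$ does not occur either. Their argument starts from the birationality theorem, so it does not provide another proof of it. As far as we know, the only proof available is the original one.

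That proof runs as follows. If the canonical map is not birational, then the Miyaoka--Yau inequality forces the canonical image to be a ruled surface of small degree. A case by case study of adjoint systems, refining work of Reid and Xiao, produces on this surface a pencil of curves of low degree, and for $q\ge 7$ this contradicts a theorem of Xiao. For $q=6$ one needs in addition a bound coming from spaces of Hermitian matrices and a numerical analysis of the decompositions of a canonical divisor.

In this note we prove the theorem, for all $q\ge 5$, with none of these tools (Theorem \ref{thm:main}). The canonical image $\Si$ lies in a Grassmannian, hence a desingularization of $\Si$ carries a rank $2$ bundle $E$ with $c_1(E)^2=\deg\Si$. The vanishing of a single Chern class gives
$$(q-1)\deg\Si=(4q-10)\,c_2(E),$$
and the Koszul sequence of a general section of $E$ gives $c_2(E)\ge q-2$. It follows that $\deg\Si$ is too large for the canonical map to have degree $\ge 3$. We never need to know what kind of surface $\Si$ is, nor how singular it is. Besides basic Hodge theory, Chern classes and Noether's formula, the proof quotes only the two classical theorems stated in \S\ref{ssec:classical}.

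The two statements about $E$ are the new part of the argument; the other ingredients are known. The position of $\Si$ in a linear section of the Grassmannian is exploited in \cite{q5} and \cite{duling}. The method of turning wedge products with $1$-forms into a vector bundle of small rank, and then looking at its Chern classes, is taken from Lazarsfeld and Popa (\cite{lp}), as is the bound on $h^{1,1}$ that we use in place of the Miyaoka--Yau inequality. Du and Ling also derive Chern class relations from the Castelnuovo--de Franchis theorem (\cite[Proposition 3.1]{duling}); theirs involve the tangent bundle of a component of the linear section, and require the section to be smooth along that component. The exclusion of degree $2$ is essentially that of \cite[\S 3]{mr}.

Section \ref{sec:aux} contains the known results that we need. In \S\ref{sec:bundles} we prove the relation between the Chern numbers, in a setting that does not involve $1$-forms. The theorem is proved in \S\ref{sec:main}. There we also remark that the same relation, combined with an inequality of Miyaoka, gives at once the theorem of Du and Ling for $q\ge 8$.
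\smallskip

\noindent{\bf Notation and conventions:} We work with projective varieties over $\C$. For a smooth surface $S$ we write $q=h^0(\Omega^1_S)$, $p_g=h^0(K_S)$ and $h^{1,1}=h^1(\Omega^1_S)$. An {\em irrational pencil of genus $b$} is a fibration onto a smooth curve of genus $b>0$. The space of lines in a vector space $V$ is denoted by $\pp(V)$. Bundles and cohomology classes keep their names when pulled back by a projection.

\section{Auxiliary results}\label{sec:aux}

All the surfaces in this section are smooth.

\subsection{Two classical theorems}\label{ssec:classical}

\begin{thm}[Castelnuovo--de Franchis, see {\cite[Ch.~X]{book}}]\label{thm:cdf}
Let $S$ be a surface with no irrational pencil of genus $\ge 2$. Then $\al\wedge\be\ne 0$ for every pair of linearly independent forms $\al,\be\in H^0(\Omega^1_S)$. As a consequence, the image of $\bigwedge^2H^0(\Omega^1_S)\to H^0(K_S)$ has dimension $\ge 2q-3$.
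\end{thm}

\begin{thm}[Castelnuovo, see {\cite[Remarques 5.6]{beauville}}]\label{thm:castelnuovo}
If the canonical map of a surface $X$ is birational onto its image $\Si$, then $\deg\Si\ge 3p_g(X)-7$.
\end{thm}

\subsection{Cup product with a $1$-form}

The next two results are known. We include their proofs, which are short.

\begin{lem}\label{lem:cup}
Let $S$ be a surface with no irrational pencil of genus $\ge 2$ and let $0\ne\al\in H^0(\Omega^1_S)$. Then the map $H^1(\OO_S)\to H^1(\Omega^1_S)$ induced by $\al$ is injective.
\end{lem}
\begin{proof}
A non zero class of $H^1(\OO_S)$ is represented by $\bar\be$, with $0\ne\be\in H^0(\Omega^1_S)$. It suffices to find a closed $(1,1)$-form $\theta$ such that $\int_S\al\wedge\bar\be\wedge\theta\ne 0$. If $\be$ is a multiple of $\al$, we take a K\"ahler form. Otherwise $\si:=\al\wedge\be\ne 0$ by Theorem \ref{thm:cdf}, and for $\theta=\be\wedge\bar\al$ the integral is $\pm\int_S\si\wedge\bar\si\ne 0$.
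\end{proof}

\begin{prop}[\cite{lp}, Proposition 3.6]\label{prop:h11}
Let $S$ be an irregular surface with no irrational pencil of genus $\ge 2$. Then $h^{1,1}\ge 3q-2$, and the inequality is strict if $q$ is odd.
\end{prop}
\begin{proof}
On $\pp(H^0(\Omega^1_S))=\pp^{q-1}$, with hyperplane class $t$, consider the complex
$$H^1(\OO_S)\otimes\OO(-1)\longrightarrow H^1(\Omega^1_S)\otimes\OO\longrightarrow H^1(\Omega^2_S)\otimes\OO(1)$$
whose maps at the point $[\al]$ are given by wedge product with $\al$. The first map is injective on every fibre by Lemma \ref{lem:cup}. By Serre duality the second one is, up to sign, the transpose of the first, so it is surjective. Hence the homology of the complex is a vector bundle of rank $h^{1,1}-2q$ with total Chern class $(1-t^2)^{-q}$. Its $i$-th Chern class is non zero for every even $i\le q-1$. So the rank is $\ge q-2$, and it is $\ge q-1$ if $q$ is odd.
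\end{proof}

\section{Rank two bundles with few wedge products}\label{sec:bundles}

The following relation is the main point of the proof of Theorem \ref{thm:main}.

\begin{prop}\label{prop:chern}
Let $X$ be a smooth surface and let $E$ be a rank $2$ bundle on $X$ generated by a subspace $V\subseteq H^0(E)$ of dimension $k+2$, with $k\ge 2$. Assume that:
\begin{enumerate}
\item $\al\wedge\be\ne 0$ in $H^0(\det E)$ whenever $\al,\be\in V$ are linearly independent;
\item the image $W$ of $\bigwedge^2V\to H^0(\det E)$ has dimension $2k+1$.
\end{enumerate}
Then
$$(k+1)\,c_1(E)^2=(4k-2)\,c_2(E).$$
\end{prop}
\begin{proof}
Denote by $m$ and $c$ the numbers $c_1(E)^2$ and $c_2(E)$, by $h$ the class $c_1(E)$ and by $t$ the hyperplane class of $\pp(V)=\pp^{k+1}$. We construct a bundle of rank $k-1$ on the variety
$$P:=\{(x,[\al])\in X\times\pp(V)\ |\ \al(x)=0\}$$
and then we write down the vanishing of its $k$-th Chern class.
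\medskip

\noindent{\bf Step 1:} {\em Intersection numbers on $P$.}\newline
Since $V$ generates $E$, the zero scheme of the tautological section of $E\boxtimes\OO(1)$ is a $\pp^{k-1}$-bundle over $X$, and this zero scheme is $P$. Hence $P$ is smooth of dimension $k+1$ and its class in $X\times\pp^{k+1}$ is $t^2+ht+c_2(E)$. It follows that
\begin{equation}\label{eq:numbers}
\int_Pt^{k+1}=c,\qquad \int_Pt^kh=m,\qquad \int_Pt^{k-1}h^2=m.
\end{equation}

\noindent{\bf Step 2:} {\em A bundle $F$ of rank $k-1$ on $P$.}\newline
Let $A$ be the bundle of rank $k+1$ on $\pp(V)$ defined by the twisted Euler sequence
$$0\to\OO(-2)\to V\otimes\OO(-1)\to A\to 0.$$
Its fibre at $[\al]$ is $(V/\C\al)\otimes\C\al$. On $P$ we have maps
$$A\overset{u}{\longrightarrow}W\otimes\OO_P\overset{v}{\longrightarrow}\det E,$$
where at the point $(x,[\al])$ the map $u$ sends $\be\otimes\al$ to $\be\wedge\al$ and $v$ is evaluation at $x$. The map $u$ is injective on every fibre by (i), the map $v$ is surjective because $V$ generates $E$, and $v\circ u=0$ because $\al(x)=0$. So $F:=\ker v/\im u$ is a vector bundle, and by (ii) its rank is $(2k+1)-(k+1)-1=k-1$.
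\medskip

\noindent{\bf Step 3:} {\em The equation $c_k(F)=0$.}\newline
The total Chern class of $F$ is
$$c(F)=\frac{1-2t}{(1-t)^{k+2}}\cdot\frac{1}{1+h}=\Big(\sum_{i\ge 0}a_it^i\Big)(1-h+h^2),$$
where
$$a_i=\binom{k+i+1}{i}-2\binom{k+i}{i-1}=(k+1-i)\,\frac{(k+i)!}{i!\,(k+1)!}.$$
In particular $a_k>0$, $a_{k-1}=a_k$ and $a_{k-2}=\frac{3k-3}{4k-2}\,a_k$. Since $F$ has rank $k-1$, we have
$$0=c_k(F)=a_kt^k-a_{k-1}t^{k-1}h+a_{k-2}t^{k-2}h^2.$$
Multiplying by $t/a_k$ and using \eqref{eq:numbers} we get $c-m+\frac{3k-3}{4k-2}\,m=0$, that is, $(4k-2)c=(k+1)m$.
\end{proof}

\begin{rem}
The assumptions of Proposition \ref{prop:chern} hold for the rank $2$ Lazarsfeld--Mukai bundle of a general K3 surface of genus $2k$, which indeed has $c_1^2=4k-2$ and $c_2=k+1$. In that setting, property (i) and the variety $P$ are familiar from the work of Voisin (\cite{voisin}) and Kemeny (\cite{kemeny}) on syzygies.
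\end{rem}

\section{Surfaces with $p_g=2q-3$}\label{sec:main}

We can now prove the birationality theorem. For $q\ge 6$ the statement is that of \cite[Theorem 6.1]{q6}; the case $q=5$ is a step in the proof of \cite[Theorem 1.1]{q5}.

\begin{thm}\label{thm:main}
Let $S$ be a smooth minimal surface with $q\ge 5$ and $p_g=2q-3$ that has no irrational pencil of genus $\ge 2$. Then the canonical map of $S$ is birational onto its image.
\end{thm}

From now on $S$ is a surface as in the theorem and $\fie\colon S\dashrightarrow\Si$ is its canonical map, so that $\Si$ is a curve or a surface. We set $V:=H^0(\Omega^1_S)$ and $k:=q-2\ge 3$. Then
$$\dim V=k+2,\qquad p_g=2k+1,\qquad \chi(\OO_S)=k.$$

\subsection{The degree of the canonical image}

Let $\G$ be the Grassmannian of $2$-dimensional quotients of $V$, in its Pl\"ucker embedding. By Theorem \ref{thm:cdf}, the map $\bigwedge^2V\to H^0(K_S)$ is surjective. In particular $V$ generates $\Omega^1_S$ at a general point, and this defines the Gauss map $S\dashrightarrow\G$. The Pl\"ucker coordinates of the Gauss map are the $2$-forms $\al_i\wedge\al_j$, where $\al_1,\dots,\al_q$ is a basis of $V$. Since these forms span $H^0(K_S)$, the Gauss map is $\fie$ followed by a linear embedding. So we may regard $\Si$ as a subvariety of $\G$.

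Let $X\to\Si$ be a desingularization and let $V\otimes\OO_X\to E$ be the pull back of the universal quotient of $\G$. Then $H:=\det E$ is the pull back of $\OO_{\Si}(1)$. We fix a sequence of blow ups $\epsilon\colon S'\to S$ such that $\fie$ induces a morphism $f\colon S'\to X$. The surface $S'$ has no irrational pencil of genus $\ge 2$ either, and we identify its holomorphic forms with those of $S$.

The evaluation map $V\otimes\OO_{S'}\to\Omega^1_{S'}$ vanishes on the kernel of $V\otimes\OO_{S'}\to f^*E$ over a dense open set, by the definition of the Gauss map, hence everywhere. So it factors as
$$V\otimes\OO_{S'}\longrightarrow f^*E\overset{j}{\longrightarrow}\Omega^1_{S'}.$$
The map $j$ is generically an isomorphism, hence it is injective as a map of sheaves.

\begin{lem}\label{lem:sections}
One has $H^0(E)=V$, and the maps $\bigwedge^2V\to H^0(H)$ and $\bigwedge^2V\to H^0(K_S)$ have the same kernel. In particular $h^0(H)\ge 2k+1$.
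\end{lem}
\begin{proof}
Pulling back by $f$ and applying $j$ and $\det j$ we get injective maps $H^0(E)\to V$ and $H^0(H)\to H^0(K_S)$. By the construction of $j$, the composition $V\to H^0(E)\to V$ is the identity, and the composition $\bigwedge^2V\to H^0(H)\to H^0(K_S)$ is the wedge product of forms. The statement follows.
\end{proof}

\begin{lem}\label{lem:c2}
The variety $X$ is a surface and $c_2(E)\ge k$.
\end{lem}
\begin{proof}
Let $\al\in V$ be general and let $Z\subset X$ be its zero scheme as a section of $E$. Since $V$ generates $E$, the scheme $Z$ is either empty or of codimension $2$, and we have the Koszul sequence
\begin{equation}\label{eq:koszul}
0\to\OO_X\overset{\al}{\longrightarrow}E\longrightarrow\II_Z\otimes H\to 0.
\end{equation}
Consider the commutative diagram
$$\begin{CD}
H^1(\OO_X)@>{\al}>>H^1(E)\\
@V{f^*}VV @VV{j\circ f^*}V\\
H^1(\OO_{S'})@>{\al}>>H^1(\Omega^1_{S'}).
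\end{CD}$$
The left arrow is injective, since it is conjugate to the pull back of holomorphic $1$-forms by the surjective morphism $f$. The bottom arrow is injective by Lemma \ref{lem:cup}. Hence the top arrow is injective, and \eqref{eq:koszul} gives
$$h^0(\II_Z\otimes H)=h^0(E)-1=k+1.$$
Therefore $Z$ has length at least $h^0(H)-(k+1)\ge k$. In particular $Z$ is not empty, so $X$ is a surface and the length of $Z$ is $c_2(E)$.
\end{proof}

\begin{prop}\label{prop:degree}
Either $\deg\Si\ge 4k-2$, or $k=5$ and $\deg\Si=15$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:sections} and Theorem \ref{thm:cdf}, the bundle $E$ on the surface $X$ satisfies the assumptions of Proposition \ref{prop:chern}. So
\begin{equation}\label{eq:degree}
\deg\Si=c_1(E)^2=\frac{4k-2}{k+1}\,c_2(E).
\end{equation}
If $c_2(E)\ge k+1$, then $\deg\Si\ge 4k-2$. Otherwise $c_2(E)=k$ by Lemma \ref{lem:c2}, and $\deg\Si=4k-6+\frac{6}{k+1}$. As $k\ge 3$, this is an integer only for $k=5$, in which case it equals $15$.
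\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:c2} the map $\fie$ is generically finite; let $d$ be its degree. The divisors $\epsilon^*K_S$ and $f^*H$ are nef, and $\epsilon^*K_S-f^*H$ is the class of the fixed part of $|\epsilon^*K_S|$. Hence $K^2_S\ge\epsilon^*K_S\cdot f^*H\ge (f^*H)^2=d\deg\Si$. On the other hand, Noether's formula gives
$$K^2_S=12k-(2-4q+2p_g+h^{1,1})=12k+4-h^{1,1}.$$
Since $3q-2=3k+4$, by Proposition \ref{prop:h11} we conclude that
\begin{equation}\label{eq:upper}
d\deg\Si\le 9k,\quad\text{with strict inequality if $k$ is odd.}
\end{equation}

Assume that $d\ge 3$. By Proposition \ref{prop:degree}, either $d\deg\Si\ge 12k-6>9k$, or $k=5$ and $d\deg\Si\ge 45=9k$. Both possibilities contradict \eqref{eq:upper}.

Assume that $d=2$ and let $\iota$ be the birational involution of $S$ that exchanges the two points of a general fibre of $\fie$. One of the two eigenspaces of $\iota^*$ on $V$ contains two independent forms $\al,\be$. Then $\si:=\al\wedge\be$ is invariant, and it is non zero by Theorem \ref{thm:cdf}. For every $\tau\in H^0(K_S)$ the rational function $\tau/\si$ comes from $\Si$, so $\tau$ is invariant too. Thus $2\tau=\tau+\iota^*\tau$ is the pull back of the trace $\tr_f(\tau)\in H^0(K_X)$. It follows that $f^*\colon H^0(K_X)\to H^0(K_S)$ is an isomorphism, and so the canonical map of $X$ is the birational map $X\to\Si$. Theorem \ref{thm:castelnuovo} gives $\deg\Si\ge 3(2k+1)-7=6k-4$. Hence $d\deg\Si\ge 12k-8>9k$, which again contradicts \eqref{eq:upper}.

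Therefore $d=1$. \qed

\begin{rem}
With one deeper tool, not used above, \eqref{eq:degree} also yields the non existence theorem of \cite{duling} for $q\ge 8$. Miyaoka proved that, on a smooth surface, a locally free subsheaf of rank $2$ of the cotangent bundle with nef determinant satisfies $c_1^2\le 3c_2$ (\cite[Remark 4.18]{miyaoka}). For $f^*E\subseteq\Omega^1_{S'}$ this says $\deg\Si\le 3c_2(E)$. By \eqref{eq:degree} we get $4k-2\le 3(k+1)$, that is, $q\le 7$.
\end{rem}

\begin{thebibliography}{MPP2}

\bibitem[Be1]{beauville} A.~Beauville, {\em L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. {\bf 55} (1979), 121--140.

\bibitem[Be2]{book} A.~Beauville, {\em Complex algebraic surfaces}, second edition, London Math. Soc. Student Texts {\bf 34}, Cambridge University Press, 1996.

\bibitem[DL]{duling} J.~Du and S.~Ling, {\em Algebraic surfaces of general type with $p_g=2q-3$}, arXiv:2612.04806.

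\bibitem[Ke]{kemeny} M.~Kemeny, {\em Universal secant bundles and syzygies of canonical curves}, Invent. Math. {\bf 223} (2021), 995--1026.

\bibitem[LP]{lp} R.~Lazarsfeld and M.~Popa, {\em Derivative complex, BGG correspondence, and numerical inequalities for compact K\"ahler manifolds}, Invent. Math. {\bf 182} (2010), 605--633.

\bibitem[MP]{mr} M.~Mendes Lopes and R.~Pardini, {\em On surfaces with $p_g=2q-3$}, Adv. Geom. {\bf 10} (2010), 549--555.

\bibitem[MPP1]{q6} M.~Mendes Lopes, R.~Pardini and G.P.~Pirola, {\em On the canonical map of surfaces with $q\ge 6$}, Sci. China Math. {\bf 54} (2011), 1725--1739.

\bibitem[MPP2]{q5} M.~Mendes Lopes, R.~Pardini and G.P.~Pirola, {\em On surfaces of general type with $q=5$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 11} (2012), 999--1007.

\bibitem[Mi]{miyaoka} Y.~Miyaoka, {\em The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. {\bf 268} (1984), 159--171.

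\bibitem[Sc]{schoen} C.~Schoen, {\em A family of surfaces constructed from genus 2 curves}, Internat. J. Math. {\bf 18} (2007), 585--612.

\bibitem[Vo]{voisin} C.~Voisin, {\em Green's generic syzygy conjecture for curves of even genus lying on a K3 surface}, J. Eur. Math. Soc. {\bf 4} (2002), 363--404.

\end{thebibliography}
\end{document}
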